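\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vect}[1]{\overrightarrow{#1}}
\newcommand{\stepheader}[1]{\par\medskip\noindent\textbf{#1}\\*[.2em]}

\begin{document}

\title[Short proofs of fireworks rigidity and sky shadow rigidity]{Short proofs of fireworks rigidity and sky shadow rigidity of Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Larsson's theorem that a compact, strongly causal Lorentzian manifold with boundary is determined up to isometry by the boundary data of its broken geodesics with one timelike and one lightlike part. The proof uses only elementary properties of the exponential map and treats interior and boundary points together. It shows that the convexity assumption in the original theorem is unnecessary, and it covers dimension two.

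We also give a short proof of Larsson's second main result, that the past sky shadows determine the conformal class when lightlike geodesics have no conjugate points. Here too the convexity assumption is removed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Suppose that a freely falling firework enters a compact region \(M\) of spacetime and explodes when its own clock shows the time \(t\), and that we record where and in which directions its light reaches \(\partial M\). Doing this for all initial velocities and all \(t\) produces the ``fireworks data'' of \(M\). Does this data determine \(M\)? The question was posed by Larsson~\cite{Larsson}, whose main theorem answers it affirmatively for strongly causal manifolds of dimension at least three which satisfy a weak convexity condition. There are two difficulties. Light may refocus, so that explosions at different points look exactly the same. Geodesics may also graze the boundary, so that their endpoints do not depend continuously on their initial velocities.

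The problem is a Lorentzian counterpart of the one solved by Kurylev, Lassas, and Uhlmann~\cite{KLU10}, who recovered a compact Riemannian manifold from its broken geodesics. In related work, a conformal class is recovered from the light of point sources, observed either in an open set~\cite{KLU18} or on a null-convex timelike boundary~\cite{HU}, or from the space of light rays together with its skies~\cite{BIL}. Point sources in Riemannian manifolds with strictly convex boundary are treated in~\cite{LSZ}, and unbroken geodesics in analytic Lorentzian manifolds with possibly nonconvex boundary in~\cite{YZ}. These results concern other data or other hypotheses. The only earlier proofs of the two theorems below that we know of are those in~\cite{Larsson}.

\subsection{Main results}
Theorem~\ref{thm:fireworks} says that the fireworks data determines a compact, strongly causal, time-oriented Lorentzian manifold with boundary up to isometry. It contains~\cite[Theorem 2.4]{Larsson}, where it is also assumed that the dimension is at least three, that the data are identified by a smooth bundle isomorphism, and that each interior point is reached by a future-directed timelike geodesic transverse to the boundary. Larsson expected the last assumption to be unnecessary, and the theorem confirms this. The whole proof is in Section~\ref{sec:fireworks}.

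Theorem~\ref{thm:sky} says that the past sky shadows determine the conformal class, in dimension at least three and in the absence of conjugate points on lightlike geodesics. It contains the second main result of that paper, \cite[Theorem 4.5]{Larsson}, again without the transversality assumption.

\subsection{Construction of the isometry}
In~\cite{Larsson} the interior of \(M\) is rebuilt as a quotient of a space of initial velocities and times, by an equivalence relation which is defined through the components of a second quotient. Its smooth structure comes from a submersion, and this requires transversality and smoothness of the exit time. The boundary is then attached by means of Chru\'sciel's uniqueness theorem for conformal boundary extensions~\cite[Theorem 5.3]{Chrusciel}. (A way of avoiding that theorem is indicated in~\cite{Larsson}, but not carried out.)

We use none of these constructions. Given manifolds \(M\) and \(M'\) with the same data, we send the velocity of a firework in \(M\) to the position of the corresponding firework in \(M'\) at the same proper time. This gives a continuous map on the whole unit timelike bundle of \(M\), grazing directions and boundary points included. The map is locally constant on each fiber, so it descends to a homeomorphism \(M \to M'\) which preserves unit speed timelike geodesics. In distance coordinates such a homeomorphism is smooth up to the boundary.

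Three observations are taken from Larsson's proof: the light from an explosion determines its position locally, causality identifies the endpoints of geodesics, and the timelike directions at a point form a connected set. Following corresponding geodesics for equal times is a standard device in lens rigidity; see~\cite{Croke}. Lemma~\ref{lem:isometry} adapts the proof of the Myers--Steenrod theorem~\cite{MS} by distance coordinates, as found in~\cite{Petersen}. For Lorentzian versions without boundary see~\cite{HKM} and~\cite[Chapter 4]{BEE}. Boundary coordinates defined by geodesics from the interior also appear in~\cite[Section 3]{Chrusciel}.

\section{Fireworks rigidity}\label{sec:fireworks}
Throughout the paper, \((M,g)\) and \((M',g')\) are compact, strongly causal, time-oriented Lorentzian manifolds with boundary, of dimension \(n \geq 2\). Primes mark objects belonging to \(M'\). We write \(M^\circ\) for the interior of \(M\) and put \(E = TM|_{\partial M}\). Standard terminology is recalled in Appendix~\ref{app:definitions}.

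Extend \(M\) to a Lorentzian manifold \(N\) without boundary, in which \(M = \{\rho \geq 0\}\) for a smooth function \(\rho\) having \(0\) as a regular value. For \(v \in TM\), let \(\gamma_v\) be the maximal geodesic in \(N\) with initial velocity \(v\), and let \(I(v)\) be the largest interval containing \(0\) which \(\gamma_v\) maps into \(M\). For a future-directed timelike \(\xi \in E\), put
\[
\ell(\xi) = \sup I(\xi/|\xi|), \qquad c_\xi(t) = \exp(t\xi/|\xi|) \quad \text{for } 0 \leq t \leq \ell(\xi).
\]
The supremum is attained, by Lemma~\ref{lem:exit} below.

\begin{defn}
For \(p \in M\), let \(S(p)\) be the set of future-directed lightlike \(\eta \in E\) such that \(p = \gamma_\eta(s)\) for some \(s \leq 0\) in \(I(\eta)\). The \emph{fireworks data} of \(M\) is
\[
D = \{(\xi,t,\eta) \mid \xi \in E \text{ future-directed timelike},\ 0 \leq t \leq \ell(\xi),\ \eta \in S(c_\xi(t))\}.
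\]
\end{defn}

As in~\cite{Larsson}, the geodesics may touch the boundary any number of times, and either part of a broken geodesic may be a single point.

Call a neighborhood \(V \subseteq M\) \emph{small} if it is causally convex and its closure lies in a convex set \(C \subseteq N\). By strong causality every point has a small neighborhood. A causal geodesic segment in \(M\) with endpoints in \(V\) stays in \(V\), and hence in \(C\). Therefore:
\begin{equation}\label{eq:small}
\parbox{0.8\textwidth}{A causal geodesic in \(M\) through two distinct points \(x, y\) of a small set is tangent at \(x\) to the vector \(\vect{xy}\) joining them in \(C\).}
\end{equation}

The first lemma is the usual non-imprisonment property, in a form which allows us to take limits of grazing geodesics.

\begin{lem}\label{lem:exit}
Let \(v \in TM\) be causal.
\begin{itemize}
\item[(a)] The interval \(I(v)\) is compact, and \(\gamma_v\) maps its endpoints to \(\partial M\).
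\item[(b)] If \(v_k \to v\) in \(TM\) and \(t_k \in I(v_k)\), then a subsequence of \((t_k)\) converges to a point of \(I(v)\).
\end{itemize}
\end{lem}
\begin{proof}
Suppose that \(\gamma_v\) stays in \(M\) at all positive times of its domain. Cover \(M\) by finitely many small sets. The positive times spent in each of them form an interval, so \(\gamma_v\) stays in one of them, say \(V\), from some time \(s\) on. In normal coordinates on \(C\) centered at \(\gamma_v(s)\), the geodesic is a half-line from the origin, and \(\overline V\) is a compact subset of the open set \(C\). The half-line must meet \(C \setminus \overline V\), which is a contradiction.

The same applies to \(-v\), so there are \(a < 0 < b\) with \(\gamma_v(a), \gamma_v(b) \notin M\). Since \(M\) is closed and \(M^\circ\) is open in \(N\), this proves (a). For large \(k\) also \(\gamma_{v_k}(a), \gamma_{v_k}(b) \notin M\), so \(t_k \in [a,b]\). If \(t_k \to t\) along a subsequence, then \(\gamma_v(st) = \lim \gamma_{v_k}(st_k) \in M\) for all \(s \in [0,1]\), which proves (b).
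\end{proof}

The map \(S\) need not be injective, as one sees in a long slab \([0,T] \times \mathbb S^{n-1}\) of the Einstein cylinder; compare~\cite[Example 4.4]{Larsson}. The following will be enough.

\begin{lem}\label{lem:light}
The sets \(S(p)\) are nonempty. The map \(S\) is injective on every small set, and it is injective on \(\partial M\).
\end{lem}
\begin{proof}
For each future-directed lightlike \(v \in T_xM\), the final velocity of \(\gamma_v|_{I(v)}\) belongs to \(S(x)\). Suppose that \(S(x) = S(y)\) with \(x \neq y\). Then all these geodesics pass through \(y\). If \(x\) and \(y\) lie in a small set, then~\eqref{eq:small} makes all lightlike vectors at \(x\) parallel, which is false. If \(x, y \in \partial M\), then \(v\) itself belongs to \(S(x) = S(y)\), so a future-directed lightlike geodesic leads from \(y\) to \(x\). By symmetry another leads from \(x\) to \(y\), contradicting causality.
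\end{proof}

Call \(v \in T_pM\) \emph{entering} if \(\gamma_v\) maps \((0,1]\) into \(M^\circ\) and, in case \(p \in \partial M\), also \(d\rho(v) > 0\). Every vector which is not tangent to \(\partial M\) has arbitrarily small nonzero multiples which are entering. The entering vectors form an open subset of \(TM\). This is clear over \(M^\circ\). If \(v\) is entering and based at \(\partial M\), then for some \(\delta > 0\) we have \((\rho \circ \gamma_v)' > 0\) on \([0,\delta]\) and \(\rho \circ \gamma_v > 0\) on \([\delta,1]\). These inequalities persist for nearby vectors in \(TM\), which are therefore entering.

\begin{lem}\label{lem:isometry}
Let \(\phi \colon M \to M'\) be a homeomorphism such that \(\phi\) and \(\phi^{-1}\) take unit speed timelike geodesics to unit speed timelike geodesics. Then \(\phi\) is a smooth isometry of manifolds with boundary.
\end{lem}
\begin{proof}
Let \(p \in M\), possibly on the boundary. Choose convex neighborhoods \(C \subseteq N\) of \(p\) and \(C' \subseteq N'\) of \(\phi(p)\) with \(\phi(C \cap M) \subseteq C'\). The timelike vectors at \(p\) which are not tangent to \(\partial M\) form a nonempty open set, so there are \(q_1, \dots, q_n \in C\) such that the vectors \(\vect{pq_i}\) are timelike, entering, and linearly independent. Put
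\[
\tau_i(x) = |\vect{xq_i}|, \qquad \tau_i'(y) = |\vect{y\phi(q_i)}|.
\]
By the Gauss lemma the gradient of \(\tau_i\) at \(p\) is \(\vect{pq_i}/|\vect{pq_i}|\), so \(\tau = (\tau_1, \dots, \tau_n)\) is a chart of \(N\) near \(p\).

For \(x \in M\) near \(p\), the vector \(\vect{xq_i}\) is still timelike and entering, so the geodesic in \(C\) from \(x\) to \(q_i\) lies in \(M\). Its image under \(\phi\) is a timelike geodesic in \(C'\) of the same length. Hence \(\tau' = (\tau_1', \dots, \tau_n')\) is smooth near \(\phi(p)\), and \(\tau'(\phi(x)) = \tau(x)\). It follows that \(\phi^{-1} = \tau^{-1} \circ \tau'\) on a neighborhood of \(\phi(p)\) in \(M'\). Thus \(\phi^{-1}\) is smooth, and by symmetry so is \(\phi\).

At an interior point, \(d\phi\) preserves unit timelike vectors. The quadratic forms \(g\) and \(\phi^*g'\) therefore agree on an open cone, so they are equal. By continuity they are equal on all of \(M\).
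\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:fireworks}
Let \(M\) and \(M'\) be compact, strongly causal, time-oriented Lorentzian manifolds with boundary, of dimension \(n \geq 2\). Suppose that a homeomorphism \(F \colon E \to E'\) identifies their fireworks data, in the sense that \((F \times \id \times F)(D) = D'\). Then there is a smooth isometry \(\phi \colon M \to M'\), and \(\phi \circ c_\xi = c'_{F\xi}\) for all future-directed timelike \(\xi \in E\).
\end{thm}
\begin{proof}
Since the sets \(S(p)\) and \(S'(p')\) are nonempty, the hypothesis says that \(F\) identifies the future-directed timelike vectors in \(E\) with those in \(E'\), and that
\begin{equation}\label{eq:data}
\ell'(F\xi) = \ell(\xi), \qquad S'(c'_{F\xi}(t)) = F(S(c_\xi(t))) \quad \text{for } 0 \leq t \leq \ell(\xi).
\end{equation}
Let \(UM\) be the bundle of future-directed unit timelike vectors of \(M\). By Lemma~\ref{lem:exit}(a), each of its elements has the form \(\dot c_\xi(t)\) with \(\xi\) a unit vector. We define
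\[
\Phi \colon UM \to M', \qquad \Phi(\dot c_\xi(t)) = c'_{F\xi}(t).
\]

\stepheader{Step 1: \(\Phi\) is well defined.}
Suppose that \(\dot c_\xi(t) = \dot c_\zeta(s)\). The two geodesics coincide from this point on, and in particular they have the same remaining length \(R = \ell(\xi) - t = \ell(\zeta) - s\). By~\eqref{eq:data}, the curves
\[
a(r) = c'_{F\xi}(t + r), \qquad b(r) = c'_{F\zeta}(s + r), \qquad 0 \leq r \leq R,
\]
satisfy \(S' \circ a = S' \circ b\), and both end on \(\partial M'\). Since \(S'\) is injective on \(\partial M'\), the closed set \(\{r \mid a(r) = b(r)\}\) contains \(R\). Since \(S'\) is locally injective, this set is also open in \([0,R]\). Hence \(a(0) = b(0)\).

\stepheader{Step 2: \(\Phi\) is continuous.}
Let \(v_k \to v\) in \(UM\). It suffices to show that \(\Phi(v_k) \to \Phi(v)\) along a subsequence. Write \(v_k = \dot c_{\xi_k}(t_k)\), where \(\xi_k = \dot\gamma_{v_k}(-t_k) \in E\). By Lemma~\ref{lem:exit}(b) we may assume that \(t_k \to t\) with \(-t \in I(v)\). Then \(\xi_k\) converges to \(\xi = \dot\gamma_v(-t)\). As \(E\) is closed, we have \(\xi \in E\) and \(v = \dot c_\xi(t)\). Continuity of \(F\) and of the exponential map of \(N'\) gives
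\[
\Phi(v_k) = c'_{F\xi_k}(t_k) \longrightarrow c'_{F\xi}(t) = \Phi(v).
\]

\stepheader{Step 3: \(\Phi\) descends to an isometry.}
By~\eqref{eq:data}, the map \(S' \circ \Phi\) has the constant value \(F(S(p))\) on the fiber \(U_pM\). Since \(\Phi\) is continuous and \(S'\) is locally injective, \(\Phi\) is locally constant on this fiber. The fiber is one sheet of a hyperboloid, so it is connected, and \(\Phi\) takes a single value \(\phi(p)\) on it. The map \(\phi \colon M \to M'\) is continuous, being the composition of \(\Phi\) with a unit timelike vector field, and \(\phi \circ c_\xi = c'_{F\xi}\) by construction.

In the same way \(F^{-1}\) gives a continuous map \(M' \to M\). It is inverse to \(\phi\), because the curves \(c_\xi\) cover \(M\) and the curves \(c'_{F\xi}\) cover \(M'\). Up to a shift or reversal of the parameter, every unit speed timelike geodesic in \(M\) or \(M'\) is part of one of these curves. Hence Lemma~\ref{lem:isometry} applies, and \(\phi\) is a smooth isometry.
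\end{proof}

\section{Sky shadow rigidity}\label{sec:sky}
We turn to data which involves only lightlike geodesics, and assume from now on that \(n \geq 3\).

\begin{defn}
For \(p \in M^\circ\), consider the future-directed lightlike geodesics in \(M\) which start on \(\partial M\) and reach \(p\). Their initial velocities, together with the negatives of these, form the \emph{past sky shadow} \(P(p) \subseteq E\). The \emph{past sky shadow data} of \(M\) is the set \(\{P(p) \mid p \in M^\circ\}\).
\end{defn}

In~\cite{Larsson}, a point is located from its shadow by the blow-up of a solution to a Riccati equation, and the boundary is again attached by means of~\cite{Chrusciel}. We will instead locate a point as the intersection of two lightlike geodesics, which works equally well on the boundary. That a map preserving lightlike geodesics should be smooth is an idea going back to Hawking; see~\cite{HKM}.

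Let \(L \subseteq TM\) be the bundle of lightlike vectors. By a \emph{ray} we mean a set \(\lambda(u) = \gamma_u(I(u))\), with \(u \in L\), which meets \(M^\circ\). By causality and Lemma~\ref{lem:exit}, a ray is an embedded compact arc with endpoints on \(\partial M\). It is determined by its tangent line at any one of its points.

\begin{lem}\label{lem:incidence}
Two distinct rays have only finitely many points in common. If no lightlike geodesic in \(M\) has conjugate points, then two distinct points of \(M\) lie on at most countably many common rays.
\end{lem}
\begin{proof}
By~\eqref{eq:small}, distinct rays have at most one common point in each small set, and finitely many small sets cover \(M\). A ray through distinct points \(p\) and \(q\) is \(\lambda(u)\) for a lightlike \(u \in T_pM\) with \(1 \in I(u)\) and \(\exp_p u = q\). In the absence of conjugate points, such vectors form a discrete set by the inverse function theorem.
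\end{proof}

\begin{thm}\label{thm:sky}
Let \(M\) and \(M'\) be compact, strongly causal, time-oriented Lorentzian manifolds with boundary, of dimension \(n \geq 3\), in which no lightlike geodesic has conjugate points. Suppose that a diffeomorphism \(F \colon E \to E'\) carries the past sky shadow data of \(M\) onto that of \(M'\). Then there is a conformal diffeomorphism \(M \to M'\).
\end{thm}
\begin{proof}
We construct a bijection between the interiors, and then propagate its smoothness along rays.

\stepheader{Step 1: Points and rays correspond.}
If \(P(p) = P(q)\), then each of the uncountably many rays through \(p\) contains \(q\), so \(p = q\) by Lemma~\ref{lem:incidence}. The same holds in \(M'\). Hence \(P'(\phi(p)) = F(P(p))\) defines a bijection \(\phi \colon M^\circ \to M'^\circ\).

Let \(\lambda\) be a ray, and let \(\eta \neq 0\) be tangent to it at its past endpoint. Then \(\eta \in P(x)\) for all \(x \in \lambda \cap M^\circ\), so \(\phi(\lambda \cap M^\circ)\) is contained in the ray \(\lambda^* = \lambda(F\eta)\) of \(M'\). By Lemma~\ref{lem:incidence}, no other ray contains this infinite set. The same construction for \(F^{-1}\) therefore inverts the map \(\lambda \mapsto \lambda^*\).

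\stepheader{Step 2: A criterion for smoothness.}
Call \(p \in M\) \emph{regular} if some smooth map from an open neighborhood of \(p\) in \(M\) to \(N'\) agrees with \(\phi\) at interior points. Suppose that \(O \subseteq L\) is an open set of entering vectors which meets \(T_pM\), and that \(W \colon O \to L'\) is a smooth map with
\begin{equation}\label{eq:W}
\lambda(W(u)) = \lambda(u)^* \quad \text{for all } u \in O.
\end{equation}
We claim that \(p\) is regular.

Let \(X\) be a smooth vector field near \(p\) with values in \(O\), and put \(\beta_X(x,s) = \gamma_{W(X(x))}(s)\). For interior \(x\) near \(p\), equation~\eqref{eq:W} gives
\[
\phi(x) = \beta_X(x, s_X(x)) \quad \text{for a unique } s_X(x) \in I(W(X(x))).
\]
By Lemma~\ref{lem:exit}(b), every limit point of \(\phi(x)\) as \(x \to p\) lies on \(\lambda(X(p))^*\). Since \(X(p)\) is arbitrary in \(O \cap T_pM\), there are uncountably many such rays. By Lemma~\ref{lem:incidence} and compactness of \(M'\), it follows that \(\phi(x)\) converges to a single point \(q\). By Lemma~\ref{lem:exit}(b) again, \(s_X(x)\) converges to the unique \(\sigma_X \in I(W(X(p)))\) with \(\beta_X(p, \sigma_X) = q\).

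Now take two such fields \(X\) and \(Y\) which are not parallel at \(p\). The rays \(\lambda(X(p))^*\) and \(\lambda(Y(p))^*\) are distinct, so their tangents at \(q\) are linearly independent. Choose a smooth map \(h \colon N' \to \R^2\) whose differential takes these tangents to a basis. By the implicit function theorem, the solutions of
\[
h(\beta_X(x,s)) = h(\beta_Y(x,t))
\]
near \((p, \sigma_X, \sigma_Y)\) form the graph of a smooth function \(x \mapsto (s(x), t(x))\). For interior \(x\) near \(p\), the triple \((x, s_X(x), s_Y(x))\) is one of these solutions. Hence \(\phi(x) = \beta_X(x, s(x))\), which proves the claim.

\stepheader{Step 3: Each component of \(M^\circ\) contains a regular point.}
Follow a timelike geodesic from the component back to its past endpoint on \(\partial M\). There \(d\rho \geq 0\) on its velocity, so \(d\rho > 0\) on some future-directed timelike vector. That vector is a sum of two future-directed lightlike vectors, so there is a future-directed lightlike entering vector \(\eta\) at this endpoint. Put \(p = \gamma_\eta(1)\) and \(v = -\frac12 \dot\gamma_\eta(1)\). The point \(p\) lies in the given component, since each component of \(M\) has connected interior.

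The geodesic \(\gamma_v\) stays in \(M^\circ\) until it crosses \(\partial M\) transversely at time \(2\). By the implicit function theorem, for \(u \in L\) near \(v\) the geodesic \(\gamma_u\) does the same at a time \(T(u)\) which depends smoothly on \(u\). The crossing point is the past endpoint of \(\lambda(u)\), so \(W(u) = F(\dot\gamma_u(T(u)))\) satisfies~\eqref{eq:W}. Thus \(p\) is regular.

\stepheader{Step 4: Every point is regular.}
Let \(v \in T_pM\) be lightlike and entering, and suppose that \(\gamma_v(1)\) is regular. Choose an open neighborhood \(U \subseteq M^\circ\) of \(\gamma_v(1)\) which \(\phi\) maps smoothly into a small set, and choose \(a \in (0,1)\) with \(\gamma_v(a) \in U\). For \(u \in L\) near \(v\), the points \(y(u) = \phi(\gamma_u(a))\) and \(z(u) = \phi(\gamma_u(1))\) are distinct points of \(\lambda(u)^*\) in this small set. By~\eqref{eq:small}, the smooth map \(W(u) = \vect{y(u)z(u)}\) satisfies~\eqref{eq:W}. Hence \(p\) is regular.

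Any two points in a component of \(M^\circ\) are joined by a broken lightlike geodesic in \(M^\circ\), whose parts may have either time orientation. Indeed, choose a frame \(Y_1, \dots, Y_n\) of lightlike vector fields near a point \(x\). Starting at \(x\), follow the geodesic with initial velocity \(Y_1\) for time \(t_1\), then the one with initial velocity \(Y_2\) for time \(t_2\), and so on. The map from \((t_1, \dots, t_n)\) to the final point has invertible differential at \(0\), so the classes of mutually joinable points are open.

Together with Step 3, this shows that all interior points are regular. At a boundary point the lightlike vectors span the tangent space, so there is an entering one. Hence boundary points are regular as well.

\stepheader{Conclusion}
Since \(M^\circ\) is dense in \(M\) and \(M'\) is closed in \(N'\), the local extensions of \(\phi\) fit together to a smooth map \(M \to M'\). The same holds for \(\phi^{-1}\), and the two extensions are mutually inverse by continuity. By Step 1 their differentials preserve lightlike vectors in the interior, and hence everywhere. Thus \(g\) and \(\phi^*g'\) have the same light cones, so they are conformal.
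\end{proof}

\appendix
\section{Some definitions}\label{app:definitions}
Manifolds and metrics are smooth, metrics have signature \((-,+,\dots,+)\), and causal vectors are nonzero. We write \(|v| = \sqrt{|g(v,v)|}\). To obtain the extension \(N\), extend \(g\) as a symmetric tensor to the double of \(M\), and restrict to a neighborhood of \(M\) on which the extension is Lorentzian. No causality condition on \(N\) is used.

\begin{defn}
An open set \(C \subseteq N\) is \emph{convex} if it is a normal neighborhood of each of its points.
\end{defn}

We use the following standard facts; see~\cite[Chapter 5]{ONeill}. Every point has arbitrarily small convex neighborhoods. Two points \(x, y\) of a convex set \(C\) are joined by a unique geodesic \([0,1] \to C\), and its initial velocity \(\vect{xy}\) depends smoothly on \((x,y)\). By the Gauss lemma, the function \(x \mapsto |\vect{xy}|\) has gradient \(\vect{xy}/|\vect{xy}|\) wherever \(\vect{xy}\) is timelike.

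\begin{defn}
A set \(V \subseteq M\) is \emph{causally convex} if every causal curve in \(M\) with endpoints in \(V\) lies in \(V\). The manifold \(M\) is \emph{strongly causal} if each of its points has arbitrarily small causally convex neighborhoods. In particular, \(M\) then contains no closed causal curve.
\end{defn}

\end{document}
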